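# Smooth compactness of self-shrinkers by a two-point maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Colding–Minicozzi compactness theorem for embedded self-shrinkers in $\mathbb R^3$. A second-derivative test for the distance between two points turns a curvature bound into a chord-arc bound. With an explicit weight, this one estimate excludes both curvature concentration and higher multiplicity. The proof uses no removable singularity theorem, Harnack inequality, Jacobi field, stability argument or eigenvalue estimate.

## 1. Introduction

A *shrinker* is a nonempty, smooth, complete, embedded surface $\Sigma\subset\mathbb R^3$ without boundary whose mean curvature vector is
$$\mathbf H=-\tfrac12x^\perp .$$
Equivalently, $H=\frac12\langle x,\mathbf n\rangle$. It has *genus at most $g$* if every compact subsurface has total genus at most $g$.

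**Theorem** (Colding–Minicozzi [CM1]). *Fix $g\ge0$ and $V>0$. Let $\Sigma_i$ be shrinkers of genus at most $g$ with*
$$\operatorname{Area}(\Sigma_i\cap B_R(x_0))\le VR^2\qquad\text{for all }x_0\in\mathbb R^3,\ R>0.\tag{1}$$
*Then a subsequence converges with multiplicity one, in $C^m$ on compact sets for every $m$, to a shrinker satisfying the same genus and area bounds.*

In [CM1] the surfaces are assumed to have finite topology. We assume neither this nor connectedness. Both are in fact automatic ([SW, Lemma A.2], [CM2]), but the proof uses neither.

### Previous proofs

The proof in [CM1] has four steps.

1. Ilmanen's local Gauss–Bonnet estimate [I] and the curvature estimate of Choi–Schoen [CS] give convergence, possibly with multiplicity, away from a discrete set.
2. A removable singularity theorem and the strong maximum principle show that the limit is smooth and embedded.
3. If the multiplicity exceeds one, the Harnack inequality produces a positive Jacobi field from the difference of two sheets. A local minimal foliation extends it across the discrete set. So the limit is stable, and a separate theorem excludes stable shrinkers.
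4. If the multiplicity is one, Allard's theorem gives smooth convergence.

Steps 1 and 2 are quoted in [CM1] as a single proposition.

The simplest version I know combines two later papers. White [W2, Theorem 2.1] replaces the foliation by a logarithmic cutoff, and Allard's theorem by its easy smooth version [W1]. Cheng–Mejia–Zhou [CMZ] prove instability using cutoffs of the constant function. This version still has all four steps.

Alternatively, following [CS], one can replace step 3 by an eigenvalue estimate based on Reilly's formula. Ding–Xin [DX] did this for closed shrinkers of bounded diameter, and Brendle–Tsiamis [BT] proved the eigenvalue estimate in the noncompact case. That route also keeps step 2.

### What is new

We eliminate steps 2 and 3. They are replaced by a weighted chord-arc estimate on a single smooth shrinker (Proposition 4) and an explicit weight (Lemma 5). Both are proved by calculus. At distance $r$ from a hypothetical concentration point, they keep distinct sheets a distance $cr$ apart. A flat blow-up then has at most one sheet through that point, and curvature cannot concentrate there. No singular shrinker ever has to be constructed or regularized.

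From steps 1 and 4 we keep two known lemmas, which we prove in full in Section 3. The outside tools are all textbook material: Gauss–Bonnet, Fenchel's inequality, Sard's theorem, the coarea formula, interior Schauder estimates, Arzelà–Ascoli and weak compactness of measures.

The method has several antecedents. The two-point computation descends from Frankel [F], and its use for chord-arc bounds from Huisken [H]; see the survey [B]. Localizing a distance by a weight is the idea of Ilmanen's avoidance principle, presented in [CCMS]. Sheet separation is central to Bamler–Kleiner [BK]. De Rosa–Halavati–Wang [DHW] compare it with the distance to a puncture in order to remove singularities. No result of these papers is used.

## 2. Notation and two standard facts

Write $d$ for intrinsic distance, which is infinite between different components, and $\mathcal B_s(z)$ for intrinsic balls. Euclidean balls are $B_s(z)$, and $B_s=B_s(0)$. The operators $\nabla,\Delta$ are intrinsic, $D$ is the Euclidean derivative, and $A$ is the second fundamental form. Put
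$$\mathcal L=\Delta-\tfrac12\langle x,\nabla\,\cdot\,\rangle .$$
For the restriction of an ambient function $F$ to a shrinker,
$$\mathcal LF=\operatorname{tr}_{T\Sigma}D^2F-\tfrac12\langle x,DF\rangle .\tag{2}$$
In particular, $\mathcal L|x|^2=4-|x|^2$.

**(M) Monotonicity.** If $|\mathbf H|\le\Lambda$ on $\mathcal B_\rho(z)$ and $a(s)=\operatorname{Area}\mathcal B_s(z)$, then $e^{\Lambda s}a(s)/(\pi s^2)$ is nondecreasing on $(0,\rho]$, and hence at least $1$. Indeed, integrating $\Delta|x-z|^2=4+2\langle\mathbf H,x-z\rangle$ over $\mathcal B_s(z)$ and using $|x-z|\le d(x,z)$ gives $(2-\Lambda s)a(s)\le sa'(s)$ for almost every $s$.

It follows that a shrinker satisfying (1) is properly embedded. Otherwise some Euclidean ball would contain infinitely many disjoint intrinsic unit balls, with areas bounded below. *From now on all shrinkers are properly embedded*, and therefore orientable.

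**(G) Local graphs.** Let $M_k$ be properly embedded surfaces with $\mathbf H=-(a_k+b_kx)^\perp$, where $a_k\in\mathbb R^3$ and $b_k\in\mathbb R$ are bounded. Suppose $|A|$ is bounded, uniformly in $k$, on each compact subset $E$ of an open set $U$. Then intrinsic balls of a fixed radius about points of $M_k\cap E$ are graphs with small gradient and bounded second derivatives. Interior Schauder estimates bound all higher derivatives.

Suppose also that for each such $E$ there is $c_E>0$ with
$$|x-y|\ge\tfrac12\min\{d(x,y),c_E\}\qquad(x\in M_k\cap E,\ y\in M_k)\tag{3}$$
for all large $k$. Then $M_k\cap B_s(x)\subset\mathcal B_{2s}(x)$ for $s<c_E/2$. So in a ball of fixed radius about $x$, the surface $M_k$ is a single graph. By Arzelà–Ascoli, a subsequence converges smoothly and with multiplicity one to a surface properly embedded in $U$, possibly empty.

## 3. Two known lemmas

The first lemma is Ilmanen's local Gauss–Bonnet estimate [I].

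**Lemma 1.** *If $\Sigma$ is a shrinker of genus at most $g$ and $h=R^2-|x|^2$, then*
$$\int_{\Sigma\cap B_R}h^2|A|^2\le C(R)\big(g+\operatorname{Area}(\Sigma\cap B_R)\big).$$

*Proof.* For almost every $t$, the surface $\Sigma_t=\Sigma\cap\overline B_t$ has smooth boundary. Let $b$ be the number of boundary curves and $\mathbf k$ their curvature vector in $\mathbb R^3$. This vector lies in the span of $\mathbf n$ and $x^T$, and it satisfies $|\langle\mathbf k,\mathbf n\rangle|\le|A|$ and $\langle\mathbf k,x\rangle=-1$. Since $|x^T|=t\,|\nabla|x||$, we get
$$|\mathbf k|\le\frac{2|A|+1/t}{|\nabla|x||}.$$

Fenchel's inequality gives $2\pi b\le\int_{\partial\Sigma_t}|\mathbf k|$. Also $\chi(\Sigma_t)\ge-2g-b$ and $|A|^2=|\mathbf H|^2-2K$. By Gauss–Bonnet,
$$\int_{\Sigma_t}|A|^2\le\int_{\Sigma_t}|\mathbf H|^2+8\pi g+4\int_{\partial\Sigma_t}|\mathbf k| .$$
Multiply by $4t(R^2-t^2)$ and integrate over $0<t<R$. With all integrals over $\Sigma\cap B_R$, the coarea formula gives
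$$\int h^2|A|^2\le\int h^2|\mathbf H|^2+8\pi gR^4+16\int h\,(2|x||A|+1).$$
Now use $|\mathbf H|\le R/2$ and $32h|x||A|\le\frac12h^2|A|^2+512R^2$. ∎

The second lemma combines the Choi–Schoen estimate [CS] with the easy version of Allard's theorem [W1]. One blow-up proves both.

**Lemma 2.** *There is $\varepsilon_0\in(0,1)$ with the following property. Let $\Sigma$ be a shrinker, $z\in\Sigma$ and $0<\rho\le\varepsilon_0/(1+|z|)$. If*
$$\text{(i)}\ \int_{\Sigma\cap B_\rho(z)}|A|^2\le\varepsilon_0\qquad\text{or}\qquad\text{(ii)}\ \operatorname{Area}(\Sigma\cap B_\rho(z))\le(1+\varepsilon_0)\pi\rho^2,$$
*then $|A|(z)\le1/(\varepsilon_0\rho)$.*

*Proof.* Otherwise there are counterexamples $\Sigma_j,z_j,\rho_j$ with constants $\varepsilon_j\to0$. Put $\sigma_j=\sqrt{\varepsilon_j}\,\rho_j$, and let $x_j$ maximize $(\sigma_j-|x-z_j|)|A|(x)$ on $\Sigma_j\cap\overline B_{\sigma_j}(z_j)$. Set $\lambda_j=|A|(x_j)$ and $\tau_j=\sigma_j-|x_j-z_j|$. Then
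$$\lambda_j\tau_j\ge\varepsilon_j^{-1/2},\qquad\lambda_j\ge\varepsilon_j^{-2}(1+|z_j|),\qquad|A|\le2\lambda_j\ \text{ on }\Sigma_j\cap B_{\tau_j/2}(x_j).$$
The surfaces $\lambda_j(\Sigma_j-x_j)$ satisfy $\mathbf H=-\frac12(\lambda_j^{-1}x_j+\lambda_j^{-2}x)^\perp$, with coefficients tending to zero. By the first part of (G), a subsequence of their local graphs through $0$ converges smoothly to a minimal graph $M$ with $|A|(0)=1$.

If (i) holds for infinitely many $j$ in this subsequence, then $\int_M|A|^2=0$, a contradiction.

Otherwise (ii) holds for large $j$. Apply (M) on $\mathcal B_{\rho_j-\sigma_j}(x_j)\subset B_{\rho_j}(z_j)$, where $|\mathbf H|\le\varepsilon_j/\rho_j$. For all $s\le\rho_j-\sigma_j$,
$$\frac{\operatorname{Area}\mathcal B_s(x_j)}{\pi s^2}\le\frac{e^{\varepsilon_j}(1+\varepsilon_j)}{(1-\sqrt{\varepsilon_j})^2}\longrightarrow1 .$$
Thus $\operatorname{Area}\mathcal B_s(0)\le\pi s^2$ on $M$ for small $s$. But $M$ has Gauss curvature $-\frac12$ at $0$, so this area equals $\pi s^2(1+s^2/24+o(s^2))$, a contradiction. ∎

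## 4. Curvature bounds imply chord-arc bounds

**Lemma 3.** *Let $\Sigma$ be a shrinker, and let $u$ be smooth and positive near $x_0\in\Sigma$. Suppose that the function $|x-y|-u(x)$ on $\Sigma\times\Sigma$ has a local minimum, equal to zero, at $(x_0,y_0)$. Then at $x_0$,*
$$\mathcal Lu+\frac u2\le\frac{|\nabla u|^4}{u}.$$

*Proof.* Let $e$ be the unit vector $(x_0-y_0)/u(x_0)$. The first-derivative conditions say that $e\perp T_{y_0}\Sigma$, and that the projection of $e$ to $T_{x_0}\Sigma$ is $\nabla u$. We can therefore choose orthonormal bases $e_1,e_2$ of $T_{x_0}\Sigma$ and $f_1,f_2$ of $T_{y_0}\Sigma$ with
$$e_1=f_1,\qquad e_2=\cos\theta\,f_2+\sin\theta\,e,\qquad\sin\theta=|\nabla u|,\quad0\le\theta\le\tfrac\pi2 .$$
For $j=1,2$, move $x$ and $y$ simultaneously along geodesics with initial velocities $e_j$ and $f_j$. Adding the two second derivatives of $|x-y|-u(x)$ gives
$$0\le\frac{(1-\cos\theta)^2}{u}+\langle e,\mathbf H(x_0)-\mathbf H(y_0)\rangle-\Delta u .$$
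By the shrinker equation, the middle term equals
$$-\tfrac12\langle e-\nabla u,x_0\rangle+\tfrac12\langle e,y_0\rangle=-\tfrac u2+\tfrac12\langle x_0,\nabla u\rangle .$$
Finally, $0\le 1-\cos\theta\le\sin^2\theta=|\nabla u|^2$. ∎

**Proposition 4.** *Let $\Sigma$ be a shrinker, $\Lambda>0$, and $w:\Sigma\to[0,\infty)$ a continuous function with compact support. Suppose that on $\{w>0\}$ it is smooth and satisfies*
$$\mathcal Lw+\tfrac14w>0,\qquad w^2|A|\le\Lambda,\qquad|\nabla(w^2)|\le\Lambda .$$
*Then for all $x,y\in\Sigma$,*
$$|x-y|\ge\frac12\min\Big\{d(x,y),\ \frac{w(x)^2}{2\Lambda}\Big\}.$$

*Proof.* Put $v=w^2/(2\Lambda)$. Then $v$ is $\frac12$-Lipschitz for $d$, and $v|A|\le\frac12$.

*Nearby points.* Suppose $0<d(x,y)\le v(x)$. Along a shortest geodesic from $x$ to $y$ we have $v\ge v(x)/2$, so $|A|\le1/v(x)$. Its unit tangent in $\mathbb R^3$ therefore turns through an angle of at most $1$. Since $\cos1>\frac12$,
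$$|x-y|\ge\tfrac12d(x,y)\qquad\text{whenever }d(x,y)\le v(x).\tag{4}$$

*Distant points.* Let
$$Z=\{(x,y):d(x,y)\ge v(x)>0\},\qquad t=\inf_Z\frac{|x-y|}{v(x)} .$$
We must show $t\ge\frac12$. Suppose $t<\frac12$. Since $v$ has compact support and $\Sigma$ is proper, some minimizing sequence $(x_j,y_j)$ converges to a pair $(x_0,y_0)$ with $|x_0-y_0|=tv(x_0)$.

If $x_0=y_0$, embeddedness gives $d(x_j,y_j)/|x_j-y_j|\to1$. This is impossible, because $d(x_j,y_j)\ge v(x_j)>2|x_j-y_j|$ for large $j$. Hence $x_0\ne y_0$, so $t>0$, $v(x_0)>0$ and $(x_0,y_0)\in Z$. The equality $d(x_0,y_0)=v(x_0)$ is excluded by (4). Thus $(x_0,y_0)$ is an interior point of $Z$, and Lemma 3 applies to $u=tv$.

On the other hand, $u$ is a positive multiple of $w^2$, and $|\nabla u|\le\frac14$. So at $x_0$,
$$\mathcal Lu+\frac u2=\frac{2u}{w}\Big(\mathcal Lw+\frac w4\Big)+\frac{|\nabla u|^2}{2u}>\frac{|\nabla u|^4}{u}.$$
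This contradicts Lemma 3. ∎

The basic weight is $h=R^2-|x|^2$ with $R\ge5$. By (2),
$$\mathcal Lh+\tfrac14h=\tfrac14R^2-4+\tfrac34|x|^2\ge2 .\tag{5}$$
We now modify $h$ so that it is negative near finitely many given points and vanishes like $\sqrt{|x-p|}$ at one further point $p$.

**Lemma 5.** *Let $R\ge5$, let $Q\subset\overline B_R$ be finite, and let $p\in Q\cap B_R$. Write $r=|x-p|$. There is a continuous function $w:\overline B_R\to[-\infty,\infty)$, finite and smooth off $Q$, such that:*

- (a) *$w\le0$ on $\partial B_R$, and $w=-\infty$ on $Q\setminus\{p\}$;*
- (b) *$w=\alpha\sqrt r+O(r)$ and $|Dw|=O(r^{-1/2})$ as $r\to0$, for some $\alpha>0$;*
- (c) *$\mathcal Lw+\frac14w\ge1$ on $(\Sigma\cap B_R)\setminus Q$, for every shrinker $\Sigma$.*

*Proof.* For $0\le a\le1$ and $0<s\le2R$, put
$$\psi_a(s)=\log(a+\sqrt s)+Rs-3R^2 .$$
This function is negative, increasing and concave. Moreover,
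$$s\psi_a'-Rs=\frac{\sqrt s}{2(a+\sqrt s)}$$
is nondecreasing and at most $\frac12$. Take $s=|x-q|$ with $q\in Q$. On $(\Sigma\cap B_R)\setminus Q$, formula (2) gives
$$\begin{aligned}\mathcal L\psi_a(s)&\ge\psi_a''|\nabla s|^2+\frac{\psi_a'}s\big(2-|\nabla s|^2\big)-\frac R2\psi_a'\\
&\ge\frac{(s\psi_a')'}s-\frac R2\psi_a'\ \ge\ \frac Rs-\frac R2\Big(\frac1{2s}+R\Big)\ \ge\ \frac1s-\frac{R^2}2 .\end{aligned}$$
Since $\psi_a\ge\frac12\log s-3R^2$ and $\log s\ge-1/s$, it follows that
$$(\mathcal L+\tfrac14)\psi_a(s)\ge-2R^2.\tag{6}$$

Define
$$W_a(x)=h(x)+\varepsilon\psi_a(|x-p|)+\varepsilon\sum_{q\in Q\setminus\{p\}}\psi_0(|x-q|).$$
Since $h(p)>0$, we can fix $\varepsilon>0$ so small that $W_1(p)>0$ and $2\varepsilon R^2\,\#Q\le1$. As $W_a(p)=W_1(p)+\varepsilon\log a$, there is $a\in(0,1)$ with $W_a(p)=0$. Take $w=W_a$. Then (a) is clear, (b) holds with $\alpha=\varepsilon/a$, and (c) follows from (5) and (6). ∎

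## 5. Proof of the theorem

Define measures on $\mathbb R^3$ by $\mu_i(E)=\int_{\Sigma_i\cap E}|A|^2$. By Lemma 1 and (1), after passing to a subsequence they converge weakly to a Radon measure $\mu$. The set
$$S=\{q:\mu(\{q\})\ge\varepsilon_0\}$$
is locally finite. If $q\notin S$ and $\rho$ is small, then $\mu_i(\overline B_{2\rho}(q))<\varepsilon_0$ for large $i$, so Lemma 2(i) bounds $|A|$ on $\Sigma_i\cap B_\rho(q)$. Hence
$$|A|\text{ is bounded, uniformly in }i,\text{ on each compact subset of }\mathbb R^3\setminus S.\tag{7}$$

Steps 1 and 2 show that $S$ is empty. Suppose that $p\in S$, and write $r=|x-p|$.

### Step 1. Scale-invariant bounds near $p$

Fix $R\ge5$ with $R>|p|$, and let $w$ be given by Lemma 5 with $Q=S\cap\overline B_R$. Choose $0<r_0\le\varepsilon_0/(1+R)$ so small that
$$\overline B_{r_0}(p)\subset B_R,\qquad\mu\big(\overline B_{2r_0}(p)\setminus\{p\}\big)<\varepsilon_0,\qquad w\ge\tfrac\alpha2\sqrt r\ \text{ on }\overline B_{r_0}(p).$$

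**Claim.** *There is $c>0$ such that, for each $\rho\in(0,r_0)$ and all sufficiently large $i$ (depending on $\rho$),*
$$|A|(x)\le\frac2{\varepsilon_0\,r(x)}\qquad\text{and}\qquad|x-y|\ge\tfrac12\min\{d(x,y),\,c\,r(x)\}\tag{8}$$
*whenever $x,y\in\Sigma_i$ and $\rho\le r(x)\le r_0$.*

For large $i$ we have $\mu_i(\{\rho/2\le r\le2r_0\})<\varepsilon_0$. The first bound follows from Lemma 2(i) on $B_{r(x)/2}(x)$.

For the second bound, note that $E=\{w\ge0\}$ is compact and meets $S$ only at $p$. By (b), there is a constant $C$ with $w^2\le Cr$ and $w|Dw|\le C$ on $E\setminus\{p\}$. For $0<\delta\le1$, let $w_\delta=\max\{w-\delta,0\}$, extended by zero outside $B_R$. This function is continuous, and its support is a compact subset of $E\setminus\{p\}$. On $\Sigma_i\cap\{w_\delta>0\}$ the following hold.

- By (c), $\mathcal Lw_\delta+\frac14w_\delta\ge1-\frac\delta4>0$.
- We have $|\nabla(w_\delta^2)|\le2C$.
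- Inside $B_{r_0}(p)$, the first bound in (8) gives $w_\delta^2|A|\le2C/\varepsilon_0$ for all $i\ge i(\delta)$.
- On the compact set $E\setminus B_{r_0}(p)$, (7) bounds $w_\delta^2|A|$ independently of $i$ and $\delta$.

So Proposition 4 applies to $w_\delta$ for $i\ge i(\delta)$, with a constant $\Lambda$ that is *independent of $\delta$*. Given $\rho$, take $\delta=\min\{1,\alpha\sqrt\rho/4\}$. Then $w_\delta\ge\alpha\sqrt r/4$ on $\{\rho\le r\le r_0\}$. The claim follows with $c=\alpha^2/(32\Lambda)$.

### Step 2. Curvature does not concentrate at $p$

For each large integer $k$, choose $i_k$ so large that (8) holds with $\rho=k^{-3}$, and
$$\mu_{i_k}\big(\{k^{-3}\le r\le k^{-1}\}\big)\le\mu\big(\overline B_{1/k}(p)\setminus\{p\}\big)+\tfrac1k,\qquad\mu_{i_k}\big(B_{k^{-3}}(p)\big)\ge\tfrac{\varepsilon_0}2 .$$
Put $M_k=k^2(\Sigma_{i_k}-p)$. These surfaces satisfy (1), and
$$\int_{M_k\cap\{1/k\le|x|\le k\}}|A|^2\to0,\qquad\int_{M_k\cap B_{1/k}}|A|^2\ge\frac{\varepsilon_0}2 .\tag{9}$$
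They also satisfy $\mathbf H=-\frac12(k^{-2}p+k^{-4}x)^\perp$. The bounds (8) are scale-invariant, so (G) applies in $\mathbb R^3\setminus\{0\}$. A subsequence therefore converges there, smoothly and with multiplicity one, to a properly embedded surface $M$, possibly empty.

By (9), $M$ is totally geodesic. Each component is thus a plane, with the origin removed if the plane contains it. By (1) there are finitely many components. At most one of the planes contains the origin, since two such planes would meet in a line.

Choose $s>0$ so that the planes not containing the origin miss $B_{2s}$. Since $\operatorname{Area}(M_k\cap B_\sigma)\le V\sigma^2$ for every $\sigma>0$, no area concentrates at the origin. Hence
$$\limsup_{k\to\infty}\operatorname{Area}(M_k\cap B_s)\le\pi s^2 .$$
Choose $\eta\in(0,s)$ with $(1+\varepsilon_0)(s-\eta)^2>s^2$. For large $k$ and every $z\in M_k\cap B_\eta$,
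$$\operatorname{Area}\big(M_k\cap B_{s-\eta}(z)\big)\le(1+\varepsilon_0)\pi(s-\eta)^2 .$$
Apply Lemma 2(ii) to $\Sigma_{i_k}$ with radius $(s-\eta)/k^2$, which is admissible for large $k$, and rescale. This gives $|A|\le C_1:=1/(\varepsilon_0(s-\eta))$ on $M_k\cap B_\eta$. Consequently
$$\int_{M_k\cap B_{1/k}}|A|^2\le C_1^2\,Vk^{-2}\longrightarrow0,$$
contradicting (9). So $S$ is empty.

### Step 3. Convergence

By (7), the curvatures of the $\Sigma_i$ are now uniformly bounded on every compact set. By (5), Proposition 4 applies to $\max\{R^2-|x|^2,0\}$ for each $R\ge5$, with $\Lambda$ independent of $i$. This gives (3) on every compact set. By (G), a subsequence converges smoothly and with multiplicity one to a properly embedded surface $\Sigma\subset\mathbb R^3$ without boundary that satisfies the shrinker equation.

The limit is complete because it is proper. It is nonempty because, at a point of $\Sigma_i$ nearest the origin, $0\le\mathcal L|x|^2=4-|x|^2$, so every $\Sigma_i$ meets $\overline B_2$. The bound (1) passes to the limit. Finally, each compact subsurface of $\Sigma$ embeds in $\Sigma_i$ for large $i$, so $\Sigma$ has genus at most $g$. ∎
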